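\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bigO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Pole-free solutions of the first Painlev\'e hierarchy\\ from a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Claeys' theorem that each even member of the Painlev\'e I hierarchy has a real solution which is free of real poles, evolves by the KdV hierarchy, and has algebraic asymptotics. No Riemann-Hilbert problem is used. The main observation is that the associated autonomous equation has no bounded real solutions other than constants. The method also shows that the pole-free solution is unique.
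\end{abstract}

\section{Introduction and statement of results}

The Painlev\'e I hierarchy is built from the differential polynomials $\cL_k$ determined by
\begin{equation}\label{Lenard}
\cL_0(q)=-4q,\qquad \cL_{k+1}'=\tfrac14\cL_k'''-2q\cL_k'-q'\cL_k,\qquad \cL_k(0)=0,
\end{equation}
where primes are derivatives in $s$. Its $m$-th member, with parameters $t=(t_1,\ldots,t_{m-1})\in\R^{m-1}$, is
\begin{equation}\label{PIm}
s+\cM_t(q)=0,\qquad \cM_t=\cL_m+\sum_{j=1}^{m-1}t_j\cL_{j-1}.
\end{equation}
For $m=1$ this is the Painlev\'e I equation $q''=s+6q^2$, and for $m=2$ it is the $P_{\rm I}^2$ equation
\[
q''''=4s-40q^3+10q'^2+20qq''-16t_1q .
\]

Real solutions without real poles were predicted for even $m$ and $t=0$ in the physics literature \cite{BMP,Moore}. Dubrovin \cite{Dubrovin} conjectured that $P_{\rm I}^2$ has exactly one such solution for each $t_1$. Existence was established by Claeys and Vanlessen \cite{CV} for $m=2$ and by Claeys \cite{Claeys} for all even $m$. Both papers, building on \cite{DKMVZ}, solve a Riemann-Hilbert (RH) problem by Fredholm theory and a vanishing lemma. They then extract the differential equations from a Lax pair, and obtain the asymptotics by steepest descent with a $g$-function and an Airy parametrix. Recent work still relies on this construction \cite{DDL}, and we know of no other proof for general $m$.

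Our purpose is to prove the result of \cite[Theorem 1.1]{Claeys} directly from the differential equation.

\begin{theorem}\label{thm: main}
For every even $m\geq2$, equation (\ref{PIm}) has a solution $q=q(s,t)$ such that
\begin{itemize}
\item[(i)] $q$ is real and pole-free on $\R^m$, and holomorphic in a complex neighborhood of $\R^m$,
\item[(ii)] $q$ follows the flows of the KdV hierarchy,
\begin{equation}\label{KdV}
q_{t_k}+\frac1{2k+1}\,\cL_k(q)'=0,\qquad k=1,\ldots,m-1,
\end{equation}
\item[(iii)] as $s\to\pm\infty$,
\begin{equation}\label{as}
q(s,0)=c|s|^{\frac1{m+1}}+\bigO\bigl(|s|^{-\frac m{m+1}}\bigr),\qquad
c=\frac{\sgn(s)}2\left(\frac{2^{m-1}(m+1)!}{(2m+1)!!}\right)^{\frac1{m+1}}.
\end{equation}
\end{itemize}
\end{theorem}

We will in fact obtain the error $\bigO(s^{-2})$ in (\ref{as}), together with a version for all $t$ (Proposition \ref{prop: as}). One further short argument, not needed for Theorem \ref{thm: main}, gives the following.

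\begin{theorem}\label{thm: unique}
For even $m\geq2$ and any $t\in\R^{m-1}$, equation (\ref{PIm}) has only one real solution without poles on $\R$.
\end{theorem}

\begin{remark}
For $m=2$, Theorem \ref{thm: unique} is the uniqueness part of Dubrovin's conjecture, which is listed as open in \cite{DM}. The case $m=2$, $t=0$ is attributed in \cite{GKK} to Kapaev \cite{Kapaev}; see also \cite{Moore} for uniqueness under prescribed asymptotics. The theorem identifies our solution with the one in \cite{Claeys}. We do not revisit the application of that solution to the small dispersion limit of KdV, which forms the second part of \cite{Claeys}.
\end{remark}

\begin{remark}
Apart from basic facts about ordinary differential equations, the only result we quote is the Leray-Schauder principle. Several known ideas are used and are proved again where needed. The generating series in Section \ref{sec: series} is that of Gelfand and Dickey \cite{GD}. The reality of the branch points in Proposition \ref{prop: Liouville} is familiar from finite-gap theory \cite{DMN}, and the positivity used there is a variant of Hunter's theorem \cite{Hunter}, proved by moments as in \cite{CGH}. Deducing a priori bounds from a Liouville theorem is the method of Gidas and Spruck \cite{GS}, which we use in the local form of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. The compatibility of (\ref{PIm}) with (\ref{KdV}) is classical, see e.g.\ \cite{Moore,DSS}. What appears to be new is the Liouville theorem and its application to (\ref{PIm}).
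\end{remark}

\subsubsection*{Outline}
In Section \ref{sec: 2} we freeze the term $s$ in (\ref{PIm}) and prove the Liouville theorem. Section \ref{sec: 3} turns it into a local bound for all real solutions. Existence, the KdV flows, the asymptotics and uniqueness are then deduced from this bound, in that order. From now on $m\geq2$ is even.

\section{The autonomous equation}\label{sec: 2}

\subsection{Generating series}\label{sec: series}

For a parameter $\zeta$, put
\[
Kb=\tfrac14b'''-(\zeta+2q)b'-q'b,\qquad N(b)=(\zeta+2q)b^2-\tfrac12bb''+\tfrac14b'^2,
\]
so that $N(b)'=-2b\,Kb$. The equation
\begin{equation}\label{r}
N(r)=\zeta,\qquad r=\sum_{j\geq0}r_j\zeta^{-j},\qquad r_0=1,
\end{equation}
determines $r_1=-q,r_2,\ldots$ recursively as polynomials in $q,q',\ldots$. If $q^{(i)}$ is given the weight $i+2$, then $r_j$ is homogeneous of weight $2j$. Differentiating (\ref{r}) gives $Kr=0$, which is the recursion (\ref{Lenard}). Hence
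\begin{equation}\label{bk}
\cL_k=4r_{k+1},\qquad Kb_k=r_{k+1}',\qquad\mbox{where } b_k=\sum_{j=0}^kr_j\zeta^{k-j}.
\end{equation}
The linear part of $\cL_m$ is $-4^{1-m}q^{(2m)}$, and by homogeneity its other terms involve only $q,\ldots,q^{(2m-2)}$. For a constant $q=a$ we have $r=(1+2a/\zeta)^{-1/2}$, so that
\begin{equation}\label{const}
r_j(a)=\frac1\pi\int_0^\pi(-2a\cos^2\phi)^j\,d\phi,\qquad \cL_m(a)=-\frac{4(2m+1)!!}{(m+1)!}\,a^{m+1}.
\end{equation}

\begin{lemma}\label{lemma: hyp}
Let $a\in\R$ and $\tau\geq0$, not both zero. The linearization of $\cL_m+\tau\cL_0$ at the constant $a$ has no characteristic root on the imaginary axis.
\end{lemma}
\begin{proof}
The linearization of $r_j$ at $a$ multiplies $e^{\mu s}$ by a polynomial $\ell_j(\mu)$. By the recursion, $\ell_0=0$ and $\ell_{j+1}=\zeta\ell_j-r_j(a)$ with $\zeta=\mu^2/4-2a$. Thus $\ell_{j+1}=-b_j(\zeta)$, and the characteristic polynomial is $-4(b_m(\zeta)+\tau)$. If $\mu$ is imaginary, then $\zeta$ is real. By (\ref{const}), $b_m(\zeta)$ is the average of $\sum_{j=0}^mw^j\zeta^{m-j}$ over $w=-2a\cos^2\phi$. As $m$ is even, this sum is positive unless $w=\zeta=0$.
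\end{proof}

\subsection{The Liouville theorem}

\begin{proposition}\label{prop: Liouville}
Let $\sigma\in\R$ and $\tau\geq0$. If $q:\R\to\R$ solves
\begin{equation}\label{auto}
\sigma+\cL_m(q)+\tau\cL_0(q)=0
\end{equation}
and $q,\ldots,q^{(2m-1)}$ are bounded, then $q$ is constant.
\end{proposition}
By (\ref{const}), equation (\ref{auto}) has exactly one real constant solution. It is $0$ if and only if $\sigma=0$, and it is the number $c$ of (\ref{as}) if $\sigma=\sgn(s)$ and $\tau=0$.

\begin{proof}
By (\ref{auto}), all derivatives of $q$ are bounded. Let $\beta=b_m+\tau$. Then $K\beta=r_{m+1}'+\tau r_1'=0$, so $P=N(\beta)$ is a real polynomial in $\zeta$ which does not depend on $s$. Since $\beta=(\zeta^m+\tau)r+\bigO(\zeta^{-1})$ as formal series, (\ref{r}) gives
\begin{equation}\label{P}
P(\zeta)=\zeta\bigl(\zeta^m+\tau+\bigO(\zeta^{-1})\bigr)^2 .
\end{equation}
Fix $s_0\in\R$ and consider the rational function $F(\zeta)=P(\zeta)/\beta(\zeta,s_0)^2$.

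\medskip\noindent
{\it Step 1: the zeros and poles of $F$ in $\mathbb C$ are real and of order at most two.}
Fix $\zeta$ with $\im\zeta>0$ and $\beta(\zeta,s_0)\neq0$. The solutions of $Kb=0$ are the quadratic forms in two independent solutions of $\psi''=(\zeta+2q)\psi$. Factoring the form, we write $\beta=\psi_1\psi_2$ with two non-zero solutions $\psi_1,\psi_2$. Then
\[
\psi_1'\psi_2'=\tfrac12\beta''-(\zeta+2q)\beta,\qquad 4F(\zeta)=\left(\frac{\psi_1'}{\psi_1}-\frac{\psi_2'}{\psi_2}\right)^2(s_0).
\]
The functions $J_i=\im(\bar\psi_i\psi_i')$ are strictly increasing, because $J_i'=|\psi_i|^2\im\zeta$. Their product is bounded, because $|J_1J_2|\leq|\beta\psi_1'\psi_2'|$. So one of them, say $J_i$, has a finite limit at $+\infty$. Then $\psi_i$ lies in $L^2(0,\infty)$, hence so does $\psi_i''$, and hence so does $\psi_i'$. Thus $J_i$ is integrable on $(0,\infty)$, its limit is $0$, and $J_i<0$ on $\R$. The same argument at $-\infty$ shows that one of $J_1,J_2$ is positive on $\R$. So $\psi_1'/\psi_1$ and $\psi_2'/\psi_2$ have imaginary parts of opposite signs at $s_0$, and $F(\zeta)\notin[0,\infty)$.

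By symmetry, $F$ is positive at no non-real point, with at most finitely many exceptions. But from a zero or pole of order $n$ there issue $n$ arcs, in distinct directions, on which $F>0$. These arcs must lie on the real axis, which proves the claim.

\medskip\noindent
{\it Step 2: $F$ is linear.}
Let $Q$ be a monic polynomial of largest degree such that $Q$ divides $\beta(\cdot,s_0)$ and $Q^2$ divides $P$. Write $\deg Q=m-g$ and
\[
\beta(\zeta,s_0)=Q(\zeta)p(\zeta),\qquad P(\zeta)=Q(\zeta)^2\prod_{j=1}^{2g+1}(\zeta-e_j).
\]
If $p(e_j)=0$, then $e_j$ is a simple root of the product by maximality, so it is a pole of $F$. Otherwise $e_j$ is a zero of $F$, with the multiplicity it has in the product. By Step 1, the $e_j$ are real and no three of them coincide.

Suppose that $g\geq1$, so that the $e_j$ are not all zero. By (\ref{P}),
\[
\zeta^gQ(\zeta)=\bigl(\zeta^m+\tau+\bigO(\zeta^{-1})\bigr)\sum_{n\geq0}h_n\zeta^{-n},\qquad
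\sum_{n\geq0}h_n\zeta^{-n}=\prod_{j=1}^{2g+1}\Bigl(1-\frac{e_j}\zeta\Bigr)^{-1/2}.
\]
Comparing constant terms gives $0=h_m+\tau$. On the other hand, expanding the Gaussian integral $(1-z)^{-1/2}=\pi^{-1/2}\int_\R e^{(z-1)x^2}dx$ in each factor gives
\[
h_m=\frac{\pi^{-g-1/2}}{m!}\int_{\R^{2g+1}}\Bigl(\sum_je_jx_j^2\Bigr)^me^{-|x|^2}dx>0,
\]
because $m$ is even. This contradiction shows that $g=0$ and $F=\zeta-e_1$.

\medskip
Finally, $F=\zeta+2q(s_0)+\bigO(\zeta^{-1})$ by the definition of $N$, so $-2q(s_0)=e_1$ is a root of $P$. This holds for every $s_0$, so the continuous function $q$ takes finitely many values.
\end{proof}

\section{Pole-free solutions}\label{sec: 3}

\subsection{A local bound}

We allow any continuous real function $f$ in place of $s$, and consider real solutions of
\begin{equation}\label{forced}
f+\cM_t(q)=0 .
\end{equation}
Their size is measured by $\rho_q(s)=\max_{0\leq j<2m}|q^{(j)}(s)|^{1/(j+2)}$. To \emph{rescale at $s_0$ by $\lambda>0$} means to put
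\[
\tilde q(x)=\lambda^{-2}q(s_0+x/\lambda),\qquad \tilde f(x)=\lambda^{-2m-2}f(s_0+x/\lambda),\qquad \tilde t_j=\lambda^{2j-2m-2}t_j .
\]
By homogeneity this preserves (\ref{forced}), and it divides $\rho$ by $\lambda$.

We will repeatedly use the following compactness property. Take a sequence of solutions on intervals exhausting $\R$, along which $t$ converges, $f$ converges locally uniformly, and $\rho$ is locally uniformly bounded. The equation then bounds $q^{(2m)}$ as well. By the Arzel\`a-Ascoli theorem and the equation, a subsequence converges in $C^{2m}_{\rm loc}$ to a solution of the limiting equation.

\begin{proposition}\label{prop: bound}
There is a constant $C=C(m)$ with the following property. If $\lambda>0$ and $q$ is a real solution of (\ref{forced}) on $|s-s_0|\leq1/\lambda$, with $|f|\leq\lambda^{2m+2}$ there and $|t_j|\leq\lambda^{2m+2-2j}$ for all $j$, then $\rho_q(s_0)\leq C\lambda$.
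\end{proposition}
\begin{proof}
After rescaling we may take $s_0=0$ and $\lambda=1$. Suppose that there are admissible solutions $q_n$, each with its own $f$ and $t$, for which $\rho_{q_n}(0)\to\infty$. Let $(1-|s|)\rho_{q_n}(s)$ attain its maximum $M_n$ over $[-1,1]$ at $s_n$, and rescale at $s_n$ by $\lambda_n=\rho_{q_n}(s_n)$. We have $\lambda_n\geq M_n\to\infty$ and $1-|s_n|=M_n/\lambda_n$, so by maximality
\[
\rho_{\tilde q_n}(0)=1,\qquad \rho_{\tilde q_n}(x)\leq\frac{M_n}{M_n-|x|}\quad\mbox{for }|x|<M_n .
\]
The rescaled $f$ and $t$ tend to $0$. A subsequence therefore converges to a solution of $\cL_m(q)=0$ on $\R$ with $\rho_q\leq\rho_q(0)=1$. But Proposition \ref{prop: Liouville} forces $q=0$.
\end{proof}

\subsection{Existence at $t=0$}

We use the Leray-Schauder principle \cite{LS} in the following form. Let $X$ be a Banach space and let $(\theta,q)\mapsto\Phi_\theta(q)$ be a compact continuous map $[0,1]\times X\to X$. If the fixed points of all $\Phi_\theta$ form a bounded set, and $I-\Phi_0$ has non-zero degree on large balls, then $\Phi_1$ has a fixed point.

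\begin{proposition}\label{prop: exist}
For $t=0$, equation (\ref{PIm}) has a real solution on $\R$.
\end{proposition}
\begin{proof}
Given $R>0$, choose a continuous $4R$-periodic function $f$ with $f(s)=s$ on $[-R,R]$. We look for $4R$-periodic solutions of
\begin{equation}\label{homotopy}
\theta f+\cL_m(q)+(1-\theta)\cL_0(q)=0,\qquad 0\leq\theta\leq1.
\end{equation}
Write $\cL_m(q)+\cL_0(q)=-\Lambda q+H(q)$, where $\Lambda=4^{1-m}(d/ds)^{2m}+4$ and $H$ is a polynomial in $q,\ldots,q^{(2m-2)}$ without constant or linear terms. The symbol of $\Lambda$ is positive, so $\Lambda:C^{2m}_{\rm per}\to C^0_{\rm per}$ is invertible. Hence (\ref{homotopy}) is the fixed point equation of the compact map
\[
\Phi_\theta(q)=\Lambda^{-1}\bigl(H(q)+\theta f+4\theta q\bigr)\qquad\mbox{on }X=C^{2m-1}_{\rm per}.
\]
The fixed points are bounded by Proposition \ref{prop: bound}. By Proposition \ref{prop: Liouville}, the only fixed point of $\Phi_0$ is $0$. As $\|\Phi_0(q)\|=\bigO(\|q\|^2)$ near $0$, the degree of $I-\Phi_0$ is $1$. So $\Phi_1$ has a fixed point $q_R$, and it solves $s+\cL_m(q)=0$ on $[-R,R]$.

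Proposition \ref{prop: bound} gives $\rho_{q_R}(s)\leq C(1+|s|)$ for $|s|\leq R-1$. By compactness, $q_R$ converges to a solution on $\R$ along a sequence $R\to\infty$.
\end{proof}

\subsection{The KdV flows}

We first recall why (\ref{KdV}) is compatible with (\ref{PIm}). In the polynomial ring $\mathcal A=\R[s,t,q,q',\ldots]$, let $D_0$ be the total $s$-derivative. For $k\geq0$, let $\partial_k$ be the derivation which annihilates $s$ and $t$ and has $\partial_kq^{(i)}=-r_{k+1}^{(i+1)}$. It commutes with $D_0$. Put
\[
D_k=\frac{\partial}{\partial t_k}+\frac4{2k+1}\,\partial_k,\qquad k=1,\ldots,m-1,
\]
so that $D_kq=-\cL_k'/(2k+1)$. Let $\mathcal I$ be the ideal generated by $E=s+\cM_t(q)$ and its derivatives $E',E'',\ldots$.

\begin{lemma}\label{lemma: comp}
The derivations $D_0,\ldots,D_{m-1}$ commute and preserve $\mathcal I$.
\end{lemma}
\begin{proof}
The linearization of $N$ at $r$ is
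\[
\dot N(w)=2(\zeta+2q)rw-\tfrac12(rw''+r''w)+\tfrac12r'w'.
\]
It is injective on formal Laurent series in $\zeta^{-1}$, since its leading term is $2\zeta w$. Differentiating (\ref{r}) gives
\[
\dot N(\partial_kr)=2r^2r_{k+1}',\qquad \dot N(\partial r/\partial q)=-2r^2,\qquad \dot N(\partial r/\partial\zeta)=1-r^2.
\]
Direct substitution gives $\dot N(r)=2\zeta$ and $\dot N(br'-b'r)=2r(r\,Kb-b\,Kr)$. By (\ref{bk}) and injectivity,
\[
\partial_kr=b_kr'-b_k'r,\qquad \frac{\partial r}{\partial q}=2\frac{\partial r}{\partial\zeta}-\frac r\zeta .
\]
The first identity says that $\partial_kr_{j+1}=\sum_{i=0}^k(r_ir_{n-i}'-r_i'r_{n-i})$ with $n=j+k+1$. The terms with $j<i\leq k$ cancel under $i\mapsto n-i$. We obtain
\begin{equation}\label{ids}
\partial_kr_{j+1}=\partial_jr_{k+1},\qquad \frac{\partial r_{k+1}}{\partial q}=-(2k+1)r_k .
\end{equation}
The first of these relations gives $[\partial_j,\partial_k]q=0$, so the $D_k$ commute.

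Now write $E=s+4\sum_{j=1}^{m+1}t_jr_j$, with $t_m=0$ and $t_{m+1}=1$. The derivation $\Delta=4\sum_jt_j\partial_{j-1}$ sends $q$ to $1-E'$, and $q^{(i)}$ to $-E^{(i+1)}$ for $i\geq1$. Modulo $\mathcal I$ it therefore acts as $\partial/\partial q$. By (\ref{ids}),
\[
D_kE=4r_k+\frac4{2k+1}\,\Delta r_{k+1}\equiv4r_k-4r_k=0\pmod{\mathcal I}.
\]
Since $D_k$ commutes with $D_0$, it preserves $\mathcal I$.
\end{proof}

The relations $E^{(i)}=0$ eliminate the variables $q^{(2m+i)}$ one after another. So $\mathcal A/\mathcal I$ is the polynomial ring in $s$, $t$ and $y_j=q^{(j)}$, $0\leq j<2m$, and the $D_k$ induce commuting polynomial vector fields $V_k$ on $\R^{3m}$. The integral curves of $V_0$, parametrized by $s$, are the real solutions of (\ref{PIm}). For $k\geq1$, the field $V_k$ moves $t_k$ at unit speed and fixes $s$ and the other $t_j$.

Give $s$ the weight $2m+2$ and $t_j$ the weight $2m+2-2j$. All terms of $E^{(i)}$ then have weight at most $2m+2+i$, so the elimination does not raise weights. Consequently
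\begin{equation}\label{weight}
\mbox{all terms of $V_ky_j$ have weight at most $j+2k+3$.}
\end{equation}
The next proof uses this to show that poles cannot arrive from infinity in finite time.

\begin{proposition}\label{prop: flow}
Let $\gamma$ be an integral curve of $V_0$ defined on $\R$, and let $1\leq k\leq m-1$. Then $\gamma_\eta(s)=e^{\eta V_k}\gamma(s)$ is defined for all real $\eta$ and $s$, and each $\gamma_\eta$ is an integral curve of $V_0$.
\end{proposition}
\begin{proof}
Since the fields commute, $\gamma_\eta$ is an integral curve of $V_0$ on every interval where it is defined. Let $t^0$ be the value of $t$ on $\gamma$. Fix $T>0$, and let $\lambda\geq1$ be so large that $|t_j^0|+T+1\leq\lambda^{2m+2-2j}$ for all $j$.

Suppose that, for some $|\eta|\leq T$, the curve $\gamma_\eta$ is defined on $|s|\leq R$, where $R\leq\lambda^{2m+2}$. By Proposition \ref{prop: bound}, it satisfies $|y_j|\leq(C\lambda)^{j+2}$ for $|s|\leq R-1/\lambda$. By (\ref{weight}), $|V_ky_j|\leq C_1(m)\lambda^{j+2k+3}$ in the box
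\[
|y_j|\leq(2C\lambda)^{j+2},\qquad |s|\leq\lambda^{2m+2},\qquad |t_j|\leq\lambda^{2m+2-2j}.
\]
So for $|s|\leq R-1/\lambda$, the $V_k$-trajectory through $\gamma_\eta(s)$ stays in the box for a time $\delta\lambda^{-2k-1}$ in both directions, where $\delta\in(0,1]$ depends only on $m$.

Start from $\eta=0$, $R=\lambda^{2m+2}$, and repeat this step $\lceil T\lambda^{2k+1}/\delta\rceil$ times. It follows that $\gamma_\eta(s)$ is defined for
\[
|\eta|\leq T,\qquad |s|\leq\lambda^{2m+2}-T\lambda^{2k}/\delta-1 .
\]
As $k<m+1$, the right-hand side tends to infinity with $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (i) and (ii)]
Let $\gamma$ be the curve given by Proposition \ref{prop: exist}. By Proposition \ref{prop: flow}, the map
\[
\Gamma(s,t)=e^{t_1V_1}\cdots e^{t_{m-1}V_{m-1}}\gamma(s)
\]
is defined on all of $\R^m$. It is real analytic, because flows of polynomial fields are, and so it extends holomorphically to a neighborhood of $\R^m$. Since the fields commute, $\Gamma_s=V_0(\Gamma)$ and $\Gamma_{t_k}=V_k(\Gamma)$. The $y_0$-component $q(s,t)$ of $\Gamma$ therefore satisfies (\ref{PIm}) and (\ref{KdV}).
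\end{proof}

\subsection{Asymptotics}

Fix $t$ and put $\lambda=\lambda(s)=|s|^{1/(2m+2)}$. For large $|s|$, let $q_*(s)$ be the real root of the algebraic equation obtained from (\ref{PIm}) by deleting all terms with derivatives. By (\ref{const}) and the implicit function theorem, $q_*$ is given near each of $\pm\infty$ by a convergent Laurent series in $\lambda^{-2}$, with
\[
q_*=c\lambda^2+\bigO(\lambda^{-2}),\qquad q_*^{(j)}=\bigO(\lambda^2|s|^{-j}).
\]
For $t=0$ we have $q_*=c\lambda^2$ exactly. Part (iii) of Theorem \ref{thm: main} is thus contained in the following statement.

\begin{proposition}\label{prop: as}
Every real solution of (\ref{PIm}) on $\R$ satisfies $q(s)=q_*(s)+\bigO(s^{-2})$ as $s\to\pm\infty$.
\end{proposition}
\begin{proof}
Proposition \ref{prop: bound} gives $\rho_q(s)\leq2C\lambda(s)$ for large $|s|$. Take any sequence $s_n\to\pm\infty$ and rescale at $s_n$ by $\lambda(s_n)$. A subsequence converges to a solution of $\pm1+\cL_m(q)=0$ with $\rho\leq2C$, and by Proposition \ref{prop: Liouville} this is the constant $c$. Hence
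\begin{equation}\label{W}
W_j:=\lambda^{-j-2}(q-q_*)^{(j)}\to0\qquad\mbox{as }s\to\pm\infty,\quad 0\leq j<2m.
\end{equation}

To get the rate, we use the variable $x=\frac{2m+2}{2m+3}\lambda s$, for which $dx=\lambda\,ds$. With $W_{2m}$ defined by the same formula, $dW_j/dx=W_{j+1}+\bigO(x^{-1})W_j$. In $s+\cM_t(q_*)$ the terms without derivatives cancel. Each remaining monomial has at most $m$ factors and at least two derivatives, so it is $\bigO(\lambda^{2m}s^{-2})$. Therefore
\[
\lambda^{-2m-2}\bigl(\cM_t(q)-\cM_t(q_*)\bigr)=\bigO(x^{-2}).
\]
By homogeneity and the mean value theorem, the left-hand side is a linear form in $W_0,\ldots,W_{2m}$. By (\ref{W}), its coefficients tend to those of the linearization of $\cL_m$ at $c$. Solving for $W_{2m}$, we find for $W=(W_0,\ldots,W_{2m-1})^{\mathsf T}$ that
\[
\frac{dW}{dx}=\bigl(A+B(x)\bigr)W+\bigO(x^{-2}),\qquad B(x)\to0,
\]
where $A$ is the companion matrix of that linearization. By Lemma \ref{lemma: hyp}, $A$ has no imaginary eigenvalue. So $d/dx-A$ has an exponentially decaying Green's function $G$ on $\R$.

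We finish with the usual argument for such systems, say at $+\infty$. Let $U$ be $W$ multiplied by a smooth cutoff which is $0$ for $x\leq x_0$ and $1$ for $x\geq x_0+1$, and set $B=0$ for $x<x_0$. Since $U$ is bounded,
\[
U=G*(BU)+G*h,\qquad |h(x)|\leq{\rm const}\,(1+x^2)^{-1}.
\]
Convolution with $G$ is bounded both in the supremum norm and in the norm $\sup(1+x^2)|U(x)|$. For large $x_0$, the map $U\mapsto G*(BU)$ is a contraction in both norms. The unique bounded solution $U$ therefore has finite weighted norm. Thus $W=\bigO(x^{-2})$, and $q-q_*=\lambda^2W_0=\bigO(s^{-2})$.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm: unique}]
Suppose that there are two distinct real solutions on $\R$ for some $t$. Flows are injective, so by Proposition \ref{prop: flow} there are two distinct real solutions $q,\hat q$ on $\R$ for $t=(T,0,\ldots,0)$, for every $T\geq1$. Now put
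\[
\lambda(s)=\max\bigl(T^{\frac1{2m}},|s|^{\frac1{2m+2}}\bigr),\qquad
\omega(s)=\max_{0\leq j<2m}\lambda(s)^{-j-2}\bigl|(q-\hat q)^{(j)}(s)\bigr| .
\]
Proposition \ref{prop: bound} gives $\rho_q,\rho_{\hat q}\leq2C\lambda$ on $\R$. By (\ref{W}), $\omega$ attains a positive maximum at some point $s_T$.

Rescale both solutions at $s_T$ by $\lambda_T=\lambda(s_T)$, and let $T\to\infty$. Then $\lambda(s_T+x/\lambda_T)/\lambda_T\to1$ locally uniformly in $x$. Along a subsequence, both rescaled solutions converge to solutions of the same equation (\ref{auto}), with $\rho\leq 2C$, $\tau\geq0$ and $\max(|\sigma|,\tau)=1$. By Proposition \ref{prop: Liouville}, the two limits are the same constant $a$, and $(a,\tau)\neq(0,0)$.

Let $v_T$ be the difference of the rescaled solutions, divided by $\omega(s_T)$. It satisfies a linear equation whose coefficients tend to those of the linearization of $\cL_m+\tau\cL_0$ at $a$. By the choice of $s_T$,
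\[
\max_{0\leq j<2m}|v_T^{(j)}(0)|=1,\qquad \max_{0\leq j<2m}|v_T^{(j)}(x)|\leq1+o(1)\quad\mbox{locally uniformly}.
\]
A further subsequence converges to a non-zero bounded solution of the linearized equation on $\R$. This contradicts Lemma \ref{lemma: hyp}.
\end{proof}

\end{document}
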